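# The strongest possible decay at two times for the Benjamin–Ono equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a nonzero real solution of the Benjamin–Ono equation can decay in space at two different times. For subadditive weights $\omega$ that grow faster than the logarithm, a nonzero solution with $e^{\omega(|x|)}u(t_j)\in L^2$, $j=0,1$, exists if and only if $\int_1^\infty\omega(r)r^{-2}dr<\infty$. In particular, there are nonzero solutions that are Schwartz functions at two times. This answers a question of Linares and Ponce. On the other hand, exponential decay at two times, at any rate, forces a solution of any size to vanish.

## 1. Introduction

We study real solutions of the Benjamin–Ono equation
$$
u_t-\mathcal Hu_{xx}+(u^2)_x=0,\qquad x\in\mathbb R, \tag{1}
$$
where $\mathcal H$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. The other usual normalizations are obtained by passing to $2u(t,x)$ or $-2u(t,-x)$. Write $\langle x\rangle=(1+x^2)^{1/2}$ and $Z_{s,r}=H^s\cap L^2(\langle x\rangle^{2r}dx)$. Let $\dot Z_{s,r}$ be the subspace of functions with integral zero.

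### Previous results

For the Korteweg–de Vries equation, sufficiently fast decay at two times forces a solution to vanish [6]. For (1), the best known results are the following.

* Iorio [12] proved that a solution lying in $Z_{4,4}$ at *three* times vanishes. Fonseca and Ponce [10] lowered the weight to the optimal value $7/2$.
* Fonseca, Linares and Ponce [9] found nonzero solutions lying in $\dot Z_{5,4}$ at *two* times. They obtained two-time uniqueness under the extra assumption that $\int xu\,dx=0$ at one of the two times.
* Flores [7] showed that two-time uniqueness fails for all weights $r<11/2$.

Later work on decay for (1) and its dispersion-generalized versions [3, 11, 15] also concerns polynomial weights. Kenig, Ponce and Vega [13] proved unique continuation from open subsets of space-time, which is a different property.

In their survey [14, §1], Linares and Ponce formulate the general problem: *what is the strongest possible decay at two different times of a nontrivial solution?* For (1) they state the following open question [14, §3, item (5) of the remark after Theorem 3.1]:

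> Is there $r>4$ such that a smooth solution belonging to $\dot Z_{s,r}$ at two different times must vanish?

### New results

We answer both questions.

**Theorem 1 (uniqueness).** *Let $t_0<t_1$, and let $u\in C([t_0,t_1];H^2)$ be a real solution of (1) with $\langle x\rangle^5u(t_j)\in L^2$ for $j=0,1$. Put*
$$
\rho(R)=\|u(t_0)\|_{L^2(R,\infty)}+\|u(t_1)\|_{L^2(R,\infty)} .
$$
*If*
$$
\int_1^\infty\frac{\log\rho(R)}{R^2}\,dR=-\infty, \tag{2}
$$
*then $u\equiv0$.*

There is no smallness or moment assumption, and strong decay is needed on one side only. By the symmetry $u(-t,-x)$, either side may be used.

Call $\omega:[0,\infty)\to[0,\infty)$ *admissible* if it is continuous, nondecreasing and subadditive, and $\omega(r)/\log r\to\infty$ as $r\to\infty$.

**Theorem 2 (existence).** *Let $t_0<t_1$, and let $\omega$ be admissible with*
$$
\int_1^\infty\frac{\omega(r)}{r^2}\,dr<\infty. \tag{3}
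$$
*Then (1) has a nonzero real solution $u\in\bigcap_kC(\mathbb R;H^k)$ such that $e^{\omega(|x|)}\partial_x^ku(t_j)\in L^2$ for $j=0,1$ and all $k\ge0$.*

These solutions are Schwartz functions at $t_0$ and $t_1$, and they have integral zero by Step 1 of Section 3. So the question of Linares and Ponce has a negative answer for every $r$.

If $\omega$ is admissible and $e^{\omega(|x|)}u(t_j)\in L^2$, then $\langle x\rangle^5u(t_j)\in L^2$ and $\rho(R)\le Ce^{-\omega(R)}$. The two theorems therefore give the exact threshold.

**Corollary 3.** *Let $\omega$ be admissible. There is a nonzero real solution $u\in C([t_0,t_1];H^2)$ of (1) with $e^{\omega(|x|)}u(t_j)\in L^2$, $j=0,1$, if and only if (3) holds.*

For example, with $a,\alpha>0$, the decay $e^{-a|x|^\alpha}$ is possible at two times exactly when $\alpha<1$. The decay $e^{-|x|/(\log|x|)^\beta}$ is possible exactly when $\beta>1$.

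We do not prove a uniqueness theorem for the difference of two arbitrary solutions, which is a separate question in [14].

### Method

Our starting point is the idea used by Cunha and Pastor [4] for the Benjamin–Ono–Zakharov–Kuznetsov equation, following [10, 12]. The symbol $\xi|\xi|$ creates jumps at $\xi=0$ in the derivatives of Duhamel's formula, and decay at two times forces these jumps to cancel. In those papers the first few jumps are computed one at a time.

We encode the whole obstruction in one function $h(t_1)$ whose Fourier transform is supported in $[0,\infty)$. To do so we use a form of Tao's gauge transformation [17] and the intertwining relation behind the Lax pair of Bock and Kruskal [2].

Condition (2) forces $h(t_1)=0$. This yields a time-periodic solution of a linear Schrödinger equation, and hence exponential decay. It also links the two times by two Schrödinger flows with opposite dispersions. Together these flows force $u(t_0)$ to be entire of exponential type, and therefore zero.

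For Theorem 2 we use a fixed point argument to remove the obstruction on a whole interval of frequencies.

## 2. Preliminaries

We write $\hat f(\xi)=\int e^{-ix\xi}f\,dx$ and $\|\cdot\|=\|\cdot\|_{L^2(\mathbb R)}$. The *spectrum* of $f$ is the support of $\hat f$. Let $X$ be multiplication by $x$, let $D=-i\partial_x$, and let $\Pi=\frac12(1+i\mathcal H)$ be the projection onto positive frequencies.

Besides textbook complex analysis, we use the following known facts.

**(F1)** [10, Theorem 1] Equation (1) is globally well posed in $H^s$ for $s\ge2$, with uniqueness in $C([0,T];H^2)$. Data in $Z_{2,2}$ give solutions in $C(\mathbb R;Z_{2,2})$. If $5/2\le r<7/2$ and $s\ge r$, data in $\dot Z_{s,r}$ give solutions in $C(\mathbb R;\dot Z_{s,r})$.

**(F2)** [10, Lemma 1] For $r,s>0$ and $0<\lambda<1$,
$$\|\langle x\rangle^{(1-\lambda)r}f\|_{H^{\lambda s}}\le C\|\langle x\rangle^rf\|^{1-\lambda}\|f\|_{H^s}^\lambda .$$

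**(F3)** $\mathcal H$ is bounded on $L^2(\langle x\rangle^adx)$ for $|a|<1$. Moreover,
$$x\mathcal Hf=\mathcal H(xf)+\tfrac1\pi\textstyle\int f,\qquad 2\mathcal H(f\mathcal Hf)=(\mathcal Hf)^2-f^2 .$$

**(F4)** If $f\in L^2$ is nonzero and has spectrum in $[0,\infty)$, then $\langle x\rangle^{-2}\log|f|\in L^1$.

**(F5)** (Beurling–Domar [5], [16, Chapter 6].) Let $\omega$ be admissible and satisfy (3). Then $L^1_\omega=L^1(e^{\omega(|x|)}dx)$ is a regular Banach algebra under convolution, and its Gelfand transform is the Fourier transform on $\mathbb R$. In particular:

* $L^1_\omega$ contains a nonzero function with spectrum in $[-1,1]$.
* If $\Gamma\in L^1_\omega$ and $\hat\Gamma$ has no zero on $[-1,1]$, there is $\Gamma_1\in L^1_\omega$ with $\hat\Gamma\hat\Gamma_1=1$ on $[-1,1]$.

For $(\alpha,y)\in\mathbb R^2$, define a self-adjoint operator and an associated norm by
$$
A_{\alpha,y}=\alpha X-yD,\qquad \|f\|_{\alpha,y}=\|e^{A_{\alpha,y}}f\|\in[0,\infty].
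$$
Norms of this kind are understood through the spectral theorem.

**Lemma 4.** *Let $V\in C([0,1];H^1)$ have spectrum in $[0,\infty)$ at each time, and put $K=\exp\int_0^1\|V(t)\|_\infty dt$. Let $f\in C([0,1];L^2)$ solve $f_t=\pm if_{xx}+Vf$. Suppose that $\alpha\in\mathbb R$, $y_0,y_1\ge0$ and $y_1=y_0\pm2\alpha$. Then, for every nondecreasing $\Phi:\mathbb R\to[0,\infty)$,*
$$
K^{-1}\|\Phi(A_{\alpha,y_0})f(0)\|\le\|\Phi(A_{\alpha,y_1})f(1)\|\le K\|\Phi(A_{\alpha,y_0})f(0)\|.
$$

*Proof.* By the layer-cake formula for $\Phi^2$, it suffices to take $\Phi=1_J$, where $J$ is an interval unbounded above. Put $y_t=y_0\pm2\alpha t\ge0$ and $E_t=1_J(A_{\alpha,y_t})$. Since $e^{it\partial_x^2}Xe^{-it\partial_x^2}=X-2tD$, we have
$$
E_te^{\pm i(t-t')\partial_x^2}=e^{\pm i(t-t')\partial_x^2}E_{t'} .
$$
For $\eta\ge0$ we have $J+y_t\eta\subset J$, so
$$
E_te^{i\eta X}=e^{i\eta X}1_{J+y_t\eta}(A_{\alpha,y_t})=E_te^{i\eta X}E_t .
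$$
Integrating against $\hat V(t,\eta)\in L^1(0,\infty)$ gives $E_tV=E_tVE_t$. Duhamel's formula now yields
$$
\|E_tf(t)\|\le\|E_0f(0)\|+\int_0^t\|V(t')\|_\infty\|E_{t'}f(t')\|\,dt' .
$$
Gronwall's inequality proves the upper bound. The lower bound follows in the same way, starting from $t=1$. ∎

We say that $f$ *extends* to the strip $S_y=\{0<\operatorname{Im}z<y\}$ if it is the $L^2_{\rm loc}$ boundary value on $\mathbb R$ of a holomorphic function on $S_y$. The extension is unique and is also denoted by $f$.

**Lemma 5.** *Let $f\in L^2$.*

*(a) If $\langle x\rangle^nf\in L^2$ and $\|(A_{1,2})_+^nf\|<\infty$, then $\xi^n\hat f\in L^2(-\infty,0)$.*

*(b) If $P$ lies in the convex hull of a set $\mathcal P\subset\mathbb R^2$ of diameter $d$, then $\|f\|_P\le e^{d^2/2}\sup_{P'\in\mathcal P}\|f\|_{P'}$.*

*(c) Let $y>0$. Then $\|f\|_{\alpha,y}<\infty$ if and only if $f$ extends to $S_y$ with*
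$$\sup_{0<\lambda<1}\|e^{\lambda\alpha x}f(x+i\lambda y)\|<\infty .$$
*If this holds and $f$ extends to a wider strip, then $\|f\|_{\alpha,y}=\|e^{\alpha x}f(x+iy)\|$.*

*Proof.* Consider the Husimi function
$$
Q(x,\xi)=\frac1{2\pi^{3/2}}\Big|\int f(x')e^{-i\xi x'-(x'-x)^2/2}dx'\Big|^2 .
$$
It is the Wigner function of $f$ convolved with $\pi^{-1}e^{-x^2-\xi^2}$ (see [8, Chapter 1]). Thus
$$
\iint e^{i\tau(\alpha x-y\xi)}Q\,dx\,d\xi=e^{-\tau^2(\alpha^2+y^2)/4}\langle e^{i\tau A_{\alpha,y}}f,f\rangle,\qquad \tau\in\mathbb R .
$$
So the image of the positive measure $Q\,dx\,d\xi$ under $\alpha x-y\xi$ is the spectral measure of $f$ for $A_{\alpha,y}$, convolved with a centered Gaussian of variance $(\alpha^2+y^2)/2$.

It follows that $\|(A_{\alpha,y})_+^nf\|<\infty$ if and only if $\iint(\alpha x-y\xi)_+^{2n}Q<\infty$. Since $(-2\xi)_+\le(x-2\xi)_++(-x)_+$, this proves (a).

It also follows that
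$$\iint e^{2(\alpha x-y\xi)}Q\,dx\,d\xi=e^{\alpha^2+y^2}\|f\|_{\alpha,y}^2 .$$
By Hölder's inequality, $P\mapsto\log\|f\|_P+|P|^2/2$ is convex. If $P=\sum\lambda_iP_i$ is a convex combination of points of $\mathcal P$, then $\sum\lambda_i|P_i|^2-|P|^2=\sum\lambda_i|P_i-P|^2\le d^2$. This proves (b).

For (c), let $c=\alpha/(2y)$ and $g=e^{-icx^2}f$. Then $A_{\alpha,y}=-ye^{icX^2}De^{-icX^2}$, so $\|f\|_{\alpha,y}=\|e^{-yD}g\|$. Also $|e^{-ic(x+i\lambda y)^2}|=e^{\lambda\alpha x}$. Hence (c) is the Paley–Wiener theorem for a strip, applied to $g$. The last assertion follows by letting $\lambda\uparrow1$. ∎

## 3. Proof of Theorem 1

By time translation and the scaling $\lambda u(\lambda^2t,\lambda x)$, we may assume $t_0=0$ and $t_1=1$. Write $u_j=u(j)$ for $j=0,1$.

### Step 1. The first jump

By (F1), $u\in C([0,1];Z_{2,2})$. Hence $\widehat{u^2}(t)$ is bounded in $C^2$, uniformly in $t$. Duhamel's formula gives
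$$
\hat u_1(\xi)=e^{i\xi|\xi|}\hat u_0(\xi)-i\xi\int_0^1e^{i(1-t)\xi|\xi|}\widehat{u^2}(t,\xi)\,dt .
$$
Therefore
$$\hat u_1(\xi)-\hat u_0(\xi)=i\xi|\xi|\hat u_0(0)+c_1\xi+c_2\xi^2+O(|\xi|^3).$$
The left side is $C^2$, so $\hat u_0(0)=\hat u_1(0)=0$.

### Step 2. The whole obstruction vanishes

Define
$$
\theta(t,x)=\int_{-\infty}^xu_0\,dx'+\int_0^t(\mathcal Hu_x-u^2)\,dt' .
$$
By Step 1 and Hardy's inequality, $\theta(0)\in L^2$. Also $\theta_x=u$, so $\theta\in C([0,1];H^3)\cap C^1([0,1];H^1)$. In particular,
$$\theta_j(x):=\theta(j,x)=\int_{-\infty}^xu_j=-\int_x^\infty u_j .$$
Put
$$
w=e^{i\theta}-1,\qquad w_j=w(j),\qquad V=u_x+i\mathcal Hu_x=2\Pi u_x .
$$
Then $V$ satisfies the hypotheses of Lemma 4. Since $i\theta_t+\theta_{xx}+i\theta_x^2=V$, we have $w_t=iw_{xx}+V(1+w)$.

Let $h\in C([0,1];H^1)$ solve the same equation with zero data:
$$
h_t=ih_{xx}+V(1+h),\qquad h(0)=0 .
$$
The functions with spectrum in $[0,\infty)$ form a closed subalgebra of $H^1$, so Picard iteration shows that $h(t)$ has spectrum in $[0,\infty)$. The difference $v=w-h$ satisfies
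$$
v_t=iv_{xx}+Vv,\qquad v(0)=w_0 . \tag{4}
$$

**Claim: $h(1)=0$.**

For $R\ge0$, Hardy's inequality and Cauchy–Schwarz give
$$
\|w_j\|_{L^2(R,\infty)}\le\|\theta_j\|_{L^2(R,\infty)}\le2\|xu_j\|_{L^2(R,\infty)}\le C\rho(R)^{1/2}.
$$
Let $g=e^{-i\partial_x^2}v(1)$. By Lemma 4,
$$
\|g\|_{L^2(R,\infty)}=\|1_{(R,\infty)}(A_{1,2})v(1)\|\le K\|w_0\|_{L^2(R,\infty)}\le C\rho(R)^{1/2}.
$$
The function
$$
\tilde h=e^{\partial_x^2}h(1)=e^{\partial_x^2}w_1-e^{(1+i)\partial_x^2}g
$$
has spectrum in $[0,\infty)$. Both convolution kernels on the right are $O(e^{-x^2/8})$. Splitting the convolution integrals at $R$, we obtain
$$
|\tilde h(2R)|\le C\big(\rho(R)^{1/2}+e^{-R^2/8}\big)\le 2Ce^{-\Omega(R)},
\qquad \Omega(R)=\min\{-\tfrac12\log\rho(R),\,R^2/8\}.
$$

The function $\Omega$ is nondecreasing, and $\int_1^\infty\Omega(R)R^{-2}dR=\infty$. Indeed, if this integral converged, monotonicity would give $\Omega(R)=o(R)$. Then $\Omega=-\frac12\log\rho$ for large $R$, contradicting (2).

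By (F4), $\tilde h=0$. This proves the claim, and so
$$
v(1)=w_1 . \tag{5}
$$

### Step 3. A second Schrödinger equation

Let $\psi=-iv_x-uv\in C([0,1];L^2)$. By (4), in the sense of distributions,
$$
\psi_t-i\psi_{xx}=V\psi+(iu_{xx}-iV_x-u_t)v+2iu_xv_x .
$$
By (1), the bracket equals $\mathcal Hu_{xx}-u_t=2uu_x$. So the right side is $(V-2u_x)\psi=-\bar V\psi$. Moreover,
$$
w_j'=iu_j(1+w_j). \tag{6}
$$
Together with (4) and (5), this gives
$$
\psi_t=i\psi_{xx}-\bar V\psi,\qquad\psi(0)=u_0,\qquad\psi(1)=u_1 . \tag{7}
$$
Since $u$ is real, conjugation gives
$$
\bar\psi_t=-i\bar\psi_{xx}-V\bar\psi,\qquad\bar\psi(0)=u_0,\qquad\bar\psi(1)=u_1 . \tag{8}
$$
Lemma 4 applies to both (4) and (8), with opposite signs of the dispersion.

### Step 4. Regularity, and decay of the potential

Lemma 4 applied to (8) gives $\|(A_{1,2})_+^5u_0\|\le K\|x_+^5u_1\|<\infty$. Since $u_0$ is real, Lemma 5(a) shows that $u_0\in H^5$. By Step 1 and (F1), $u\in C([0,1];\dot Z_{5,3})$.

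It follows that $V,h,v\in C([0,1];H^4)$ and $\psi\in C([0,1];H^3)\cap C^1([0,1];H^1)$. In particular, $\psi$ and $\psi_t$ are bounded.

Let $W(x)=\sup_{0\le t\le1}|V(t,x)|$. We claim that
$$
\int\langle x\rangle W(x)\,dx<\infty . \tag{9}
$$
By (F2) with $\lambda=1/5$ and $\lambda=3/5$, the functions $\langle x\rangle^{12/5}u_x$ and $\langle x\rangle\partial_x^ku$, $k\le3$, are bounded in $L^2$ uniformly in $t$.

Since $\int u_x=\int xu_x=0$, (F3) gives $\langle x\rangle^2V=2\Pi(\langle x\rangle^2u_x)$. The weighted bound in (F3), with $a=4/5$, then shows that $\|\langle x\rangle^{12/5}V\|$ is bounded. Next, $V_t=2\Pi\partial_x(-iu_{xx}-(u^2)_x)$, and $\Pi$ commutes with $x$ on functions of integral zero. So $\|\langle x\rangle V_t\|$ is bounded.

Finally, $W^2\le\int_0^1(|V|^2+2|V||V_t|)\,dt$. Hence $\int\langle x\rangle^{17/5}W^2<\infty$, and Cauchy–Schwarz gives (9).

### Step 5. Exponential decay on both sides

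Set $\Psi(t)=\psi(t)$ for $0\le t\le1$ and $\Psi(t)=\overline{\psi(-t)}$ for $-1\le t\le0$. Because $\psi(0)$ and $\psi(1)$ are real, $\Psi$ extends to a continuous 2-periodic function of $t$. By (7) and (8),
$$
\Psi_t=i\Psi_{xx}+G,\qquad |G|\le W|\Psi| .
$$
Expand $\Psi=\sum_k\Psi_k(x)e^{i\pi kt}$, and likewise $G$. Put
$$
m(x)^2=\sum_k|\Psi_k(x)|^2=\int_0^1|\psi(t,x)|^2dt .
$$
Then $m$ is bounded, $(\sum_k|G_k|^2)^{1/2}\le Wm$, each $\Psi_k$ lies in $H^1$, and
$$\Psi_k''-\pi k\Psi_k=iG_k .$$
With $\kappa_k=\sqrt{\pi|k|}$, it follows that
$$
\Psi_k(x)=\frac{-i}{2\kappa_k}\int_{\mathbb R}e^{-\kappa_k|x-x'|}G_k(x')\,dx'\qquad(k\ge1),
$$
$$
\Psi_k(x)=i\int_x^\infty\frac{\sin\kappa_k(x'-x)}{\kappa_k}\,G_k(x')\,dx'\qquad(k\le0).
$$
For $k=0$ the last kernel means $x'-x$. To justify the second formula, note that both sides tend to $0$ at $+\infty$, by (9), while no nonzero solution of the homogeneous equation does.

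Minkowski's inequality in $\ell^2$ gives
$$
m(x)\le\int_x^\infty(x'-x)(Wm)(x')\,dx'+\int_{\mathbb R}e^{-|x-x'|}(Wm)(x')\,dx' . \tag{10}
$$
Choose $R>0$ with $\int_R^\infty(1+x)W\,dx\le\frac12$. Let $\phi_n(x)=e^{\min(x,n)/2}$ and $B_n=\sup_{x\ge R}\phi_nm<\infty$. The weight $\phi_n$ is nondecreasing, and $\phi_n(x)\le e^{|x-x'|}\phi_n(x')$. So (10) implies
$$
B_n\le\tfrac12B_n+e^{R/2}\|Wm\|_{L^1}.
$$
Letting $n\to\infty$, and repeating the argument at $-\infty$, we get $m(x)\le Ce^{-|x|/2}$.

Let $L>0$ bound both $|\psi|$ and $|\psi_t|$. If $|\psi(j,x)|=a$, then $|\psi(\cdot,x)|\ge a/2$ on a time interval of length $a/(2L)$. Hence $a^3\le8Lm(x)^2$. By (7) and the two integral formulas for $\theta_j$,
$$
|u_j(x)|+|\theta_j(x)|+|w_j(x)|\le Ce^{-|x|/3},\qquad j=0,1. \tag{11}
$$

### Step 6. Continuation to the upper half-plane

Apply Lemma 4 to (4)–(5) and to (8). For all $\alpha>0$ and $y\ge0$ we obtain
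$$
\begin{aligned}
\|u_0\|_{\alpha,y+2\alpha}&\le K\|u_1\|_{\alpha,y}, &\qquad \|w_0\|_{-\alpha,y+2\alpha}&\le K\|w_1\|_{-\alpha,y},\\
\|u_1\|_{-\alpha,y+2\alpha}&\le K\|u_0\|_{-\alpha,y}, & \|w_1\|_{\alpha,y+2\alpha}&\le K\|w_0\|_{\alpha,y}.
\end{aligned}\tag{12}
$$
Fix $\sigma=1/16$ and define
$$
M(s)=1+\sup\big\{\|f\|_{\alpha,y}:\ f\in\{u_0,u_1,w_0,w_1\},\ |\alpha|\le\sigma,\ 0\le y\le s\big\}.
$$
By (11), each of the four functions has finite norm at both points $(\pm4\sigma,0)$. By (12), it also has finite norm at one of the points $(\pm4\sigma,8\sigma)$. Either of the resulting triangles contains $[-\sigma,\sigma]\times[0,\sigma]$. So $M(\sigma)<\infty$ by Lemma 5(b).

We now prove that, with $C$ independent of $s$,
$$
M(s+\sigma/2)\le CM(s)^2\qquad(s\ge\sigma). \tag{13}
$$
Suppose $M=M(s)<\infty$. We treat $u_0$ and $w_0$. The argument for $u_1$ and $w_1$ is the same, with the two ends of the real line exchanged.

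By (12), $\|u_0\|_{\sigma,s+2\sigma}$ and $\|w_0\|_{-\sigma,s+2\sigma}$ are at most $KM$. By Lemma 5(c), both functions extend to $S_{s+2\sigma}$. Identity (6) holds in this strip by uniqueness of extensions, since $u_0(\cdot+iy)\to u_0$ and $w_0(\cdot+iy)\to w_0$ in $H^1$ as $y\downarrow0$.

Apply Lemma 5(b) to the rectangle $[-\sigma,\sigma]\times[s-\sigma,s]$ together with one extra point: $(\sigma,s+2\sigma)$ for $u_0$, and $(-\sigma,s+2\sigma)$ for $w_0$. By Lemma 5(c), on every line $\operatorname{Im}z=y$ with $|y-s|\le\sigma$ we get
$$
\|u_0\|+\|e^{\sigma x}u_0\|+\|w_0\|+\|e^{-\sigma x}w_0\|\le CM . \tag{14}
$$

Now fix a line $\operatorname{Im}z=y$ with $s\le y\le s+\sigma/2$. The mean value inequality and Cauchy's formula, on discs of radius $\sigma/2$, give on this line
$$
\|w_0\|_\infty+\|e^{-\sigma x}w_0\|_\infty+\|w_0'\|+\|e^{-\sigma x}w_0'\|\le CM .
$$
Identity (6) supplies the two weighted bounds missing from (14). First, $iu_0=w_0'-iu_0w_0$, so
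$$
\|e^{-\sigma x}u_0\|\le\|e^{-\sigma x}w_0'\|+\|u_0\|\,\|e^{-\sigma x}w_0\|_\infty\le CM^2 .
$$
Second, $w_0=-\int_x^\infty w_0'$ along the line, so Young's inequality gives
$$
\|e^{\sigma x}w_0\|\le\sigma^{-1}\|e^{\sigma x}w_0'\|\le\sigma^{-1}\|e^{\sigma x}u_0\|\,(1+\|w_0\|_\infty)\le CM^2 .
$$
The lines with $y\le s$ are controlled by $M$ itself. Hence $\|e^{\sigma|x|}f(x+iy)\|\le CM^2$ for $f=u_0,w_0$ and $0\le y\le s+\sigma/2$. Lemma 5(c) now gives (13).

Iterating (13), with $C\ge1$, we find $CM(\sigma+n\sigma/2)\le(CM(\sigma))^{2^n}$. Thus $M(s)$ is finite for all $s$, and $\log M(s)\le Ce^{cs}$. The bound on $\|w_0\|_\infty$ above then gives
$$
\log|1+w_0(x+iy)|\le Ce^{cy}\qquad(x\in\mathbb R,\ y\ge\sigma). \tag{15}
$$

### Step 7. Conclusion

The function $u_0$ is real and $\|u_0\|_{0,y}<\infty$ for all $y>0$. Hence $e^{y|\xi|}\hat u_0\in L^2$ for all $y$. Since $\theta_0\in L^2$ and $\theta_0'=u_0$, the same holds for $\hat\theta_0$. So $\theta_0$ is entire, and
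$$\mu(y)=\sup_{|\operatorname{Im}z|\le y}|\theta_0(z)|$$
is finite for every $y$.

In the upper half-plane $e^{i\theta_0}=1+w_0$. So (15) says that $\operatorname{Re}(i\theta_0(x+iy))\le Ce^{cy}$ for $y\ge\sigma$. Apply the Borel–Carathéodory inequality to $i\theta_0$ on the discs of radii $1$ and $2$ centered at $x+iy$. Using also $\theta_0(\bar z)=\overline{\theta_0(z)}$, we obtain
$$
\mu(y+1)\le3\mu(y)+Ce^{cy}\qquad(y\ge3).
$$
Thus $\mu(y)\le Ce^{c'y}$, so $\theta_0$ has exponential type.

By the Paley–Wiener theorem, $\hat\theta_0$ has compact support. By (11), $\hat\theta_0$ is real analytic. Therefore $\theta_0=0$ and $u_0=0$, and $u\equiv0$ by uniqueness. ∎

## 4. Proof of Theorem 2

Admissibility and (3) are preserved when $\omega(r)$ is replaced by $\omega(\lambda r)$. So we may again take $t_0=0$ and $t_1=1$.

Let $\varpi(x)=e^{\omega(|x|)}$. Since $\omega(r)/r\le\int_r^\infty\omega(s)s^{-2}ds\to0$, we have
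$$
\varpi(x+x')\le\varpi(x)\varpi(x'),\qquad c\langle x\rangle\le\varpi(x)\le C_\delta e^{\delta|x|}\quad\text{for every }\delta>0 .
$$
Let $L^2_\omega$ have the norm $\|f\|_\omega=\|\varpi f\|$, and let $H^k_\omega$ have the norm $\sum_{l\le k}\|\partial_x^lf\|_\omega$. Convolution with an element of $L^1_\omega$ is bounded on $L^2_\omega$.

### Step 1. An auxiliary equation

For a complex function $q=a+ib$, with $a,b$ real, consider
$$
q_t-iq_{xx}+(q\,\Lambda q)_x=0,\qquad\Lambda q=\bar q+2\mathcal H\operatorname{Im}q . \tag{16}
$$
This is akin to the bidirectional Benjamin–Ono equation of [1]. Formally $q=u+ih_x/(1+h)$ in the notation of Section 3, but we will not use this. The real and imaginary parts of (16) are
$$
a_t+b_{xx}+(a^2+b^2+2a\mathcal Hb)_x=0,\qquad b_t-a_{xx}+2(b\mathcal Hb)_x=0 . \tag{17}
$$
Apply $\mathcal H$ to the second equation and add the first. Using $\mathcal H^2=-1$ and (F3), we find that
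$$
u=a+\mathcal Hb
$$
solves (1) whenever $q$ is a solution of (16) that is smooth with values in every $H^k$.

We will show that (16), unlike (1), preserves the weight $\varpi$ for small analytic data. We then choose real data for which $\hat b(1)$ vanishes near $\xi=0$.

### Step 2. Solving (16)

Let $\mathcal B_\varepsilon$ be the closed ball of radius $\varepsilon$ in the space of real functions in $L^2_\omega$. For $g\in\mathcal B_\varepsilon$ we take the real datum
$$
q(0)=u_0=e^{\partial_x^2}g .
$$
Let $\mathcal X$ be the Banach space of functions $q$ with $\hat q\in L^1(\mathbb R_\xi;C[0,1])$ and
$$
\|q\|_{\mathcal X}=\frac1{2\pi}\int\sup_{0\le t\le1}e^{(3-t)|\xi|}|\hat q(t,\xi)|\,d\xi<\infty .
$$
It is a Banach algebra, and $\Lambda$ is real-linear on $\mathcal X$ with norm at most $3$. The operator
$$\mathcal TF(t)=\int_0^te^{i(t-t')\partial_x^2}\partial_xF(t')\,dt'$$
has norm at most $1$ on $\mathcal X$, because $\int_0^t|\xi|e^{-(t-t')|\xi|}dt'\le1$. Also $\|e^{it\partial_x^2}u_0\|_{\mathcal X}\le C\|g\|_\omega$.

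For small $\varepsilon$, the contraction principle therefore gives a unique small solution $q=q_g$ of
$$
q=e^{it\partial_x^2}u_0-\mathcal T(q\,\Lambda q). \tag{18}
$$
It satisfies $\|q_g\|_{\mathcal X}\le C\|g\|_\omega$ and $\|q_g-q_{\tilde g}\|_{\mathcal X}\le C\|g-\tilde g\|_\omega$.

### Step 3. Weighted estimates

Write $q_g=e^{(1+it)\partial_x^2}g+r_g$, so that $r_g=0$ when $g=0$. We claim that there is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, $g,\tilde g\in\mathcal B_\varepsilon$, $k\ge0$ and $t\in[0,1]$,
$$
\|q_g(t)-q_{\tilde g}(t)\|_{H^k_\omega}\le C_k\|g-\tilde g\|_\omega,\qquad
\|r_g(t)-r_{\tilde g}(t)\|_{H^k_\omega}\le C_k\varepsilon\|g-\tilde g\|_\omega . \tag{19}
$$

We use Ovsyannikov's method of shrinking strips. For $0<s\le1$, let $Y_s$ be the space of holomorphic functions on $|\operatorname{Im}z|<s$ with finite norm $\sup_{|y|<s}\|f(\cdot+iy)\|_\omega$. The formula for the heat kernel gives $\|u_0\|_{Y_1}\le C\|g\|_\omega$. Cauchy's formula gives $\|\partial_x\|_{Y_s\to Y_{s'}}\le C/(s-s')$ for $s'<s$.

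Put $U=\Lambda q_g$ and $B(t)=e^{-it\partial_x^2}U(t)e^{it\partial_x^2}$. Taking Fourier transforms, one finds
$$
B(t)f(z)=\frac1{2\pi}\int\hat U(t,\eta)\,e^{it\eta^2+i\eta z}f(z+2t\eta)\,d\eta .
$$
Since $e^{|\eta|}\varpi(2\eta)\le Ce^{2|\eta|}$, we have $\|B(t)\|_{Y_s\to Y_s}\le C\|U\|_{\mathcal X}$, uniformly for $s\le1$ and $t\in[0,1]$.

With $U$ fixed, (18) is a linear equation for $q_g$ whose Neumann series converges in $\mathcal X$. That series reads
$$
e^{-it\partial_x^2}r_g(t)=\sum_{n\ge1}(-1)^n\int_{t>\tau_1>\dots>\tau_n>0}\partial_xB(\tau_1)\cdots\partial_xB(\tau_n)u_0\,d\tau .
$$
Shrink the strip by $1/(2n)$ at each derivative. Then the $n$-th term has $Y_{1/2}$ norm at most
$$
\frac{(Cn\|U\|_{\mathcal X})^n}{n!}\|u_0\|_{Y_1}\le(Ce\|U\|_{\mathcal X})^n\|u_0\|_{Y_1}.
$$
The term is multilinear in $(U,\dots,U,u_0)$. So the difference of the $n$-th terms for $g$ and $\tilde g$ has norm at most $C(n+1)(C\varepsilon)^n\|g-\tilde g\|_\omega$. Summing, for small $\varepsilon$,
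$$
\|e^{-it\partial_x^2}(r_g-r_{\tilde g})(t)\|_{Y_{1/2}}\le C\varepsilon\|g-\tilde g\|_\omega .
$$

Both estimates in (19) now follow from
$$
\|e^{it\partial_x^2}f\|_{H^k_\omega}\le C_k\|f\|_{Y_{1/2}}\qquad(0\le t\le1). \tag{20}
$$
To prove (20), note that $\cosh(D/4)f=\frac12\big(f(\cdot+i/4)+f(\cdot-i/4)\big)$ has $L^2_\omega$ norm at most $\|f\|_{Y_{1/2}}$. The symbol $(i\xi)^ke^{-it\xi^2}/\cosh(\xi/4)$ is holomorphic and $O\big((1+|\xi|)^ke^{-|\operatorname{Re}\xi|/8}\big)$ on $|\operatorname{Im}\xi|\le1/16$. By a contour shift, its kernel is $O(e^{-|x|/16})$ uniformly in $t$, and so is bounded in $L^1_\omega$. This proves (20) and (19).

In particular, $q_g(t)$ is bounded in every $H^k$. By (16), it is then smooth in $t$ with values in every $H^k$, so Step 1 applies.

### Step 4. The obstruction at time 1

Write $q_g=a+ib$ and $IF(x)=\int_{-\infty}^xF$. Since $b(0)=0$, the second equation in (17) gives
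$$
b(1)=\partial_x^2\int_0^1\big(a-2I(b\mathcal Hb)\big)\,dt=\partial_x^2\big(\Gamma*g+N(g)\big), \tag{21}
$$
where
$$
\hat\Gamma(\xi)=e^{-\xi^2}\int_0^1\cos(t\xi^2)\,dt=e^{-\xi^2}\frac{\sin\xi^2}{\xi^2},\qquad
N(g)=\int_0^1\big(\operatorname{Re}r_g-2I(b\mathcal Hb)\big)\,dt .
$$
The function $\Gamma$ is real and $O(e^{-x^2/8})$, and $\hat\Gamma>0$ on $[-1,1]$.

We next estimate $N$. If $\int F=0$, then $IF(x)=-\int_x^\infty F$. Since $\varpi$ is nondecreasing in $|x|$, Hardy's inequality on each half-line gives
$$\|IF\|_\omega\le2\|xF\|_\omega .$$
This applies to $F=b\mathcal Hb-\tilde b\mathcal H\tilde b$ for real $b,\tilde b\in H^1_\omega$, because $\mathcal H$ is skew-adjoint. By (F3) and the Sobolev inequality,
$$\|x\mathcal Hb\|_\infty\le C\|xb\|_{H^1}+C\|b\|_{L^1}\le C\|b\|_{H^1_\omega}.$$
Therefore
$$
\|I(b\mathcal Hb)-I(\tilde b\mathcal H\tilde b)\|_\omega\le C\big(\|b\|_{H^1_\omega}+\|\tilde b\|_{H^1_\omega}\big)\|b-\tilde b\|_{H^1_\omega}.
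$$
Together with (19), this shows that $N$ maps $\mathcal B_\varepsilon$ to real functions in $L^2_\omega$, with
$$
N(0)=0,\qquad\|N(g)-N(\tilde g)\|_\omega\le C\varepsilon\|g-\tilde g\|_\omega . \tag{22}
$$

### Step 5. Removing the obstruction

By (F5), choose $\Gamma_1\in L^1_\omega$ with $\hat\Gamma\hat\Gamma_1=1$ on $[-1,1]$. Since $\hat\Gamma$ is real and even, we may replace $\Gamma_1$ by its real part.

By (F5) again, there is a nonzero $\zeta_0\in L^1_\omega$ with spectrum in $[-1,1]$. A suitable multiple $\zeta$ of $\operatorname{Re}\big(\zeta_0*\overline{\zeta_0(-\,\cdot)}\big)$ is real and even, lies in $L^1_\omega$, has spectrum in $[-1,1]$, and satisfies $\zeta(0)=1$.

Put $f=\delta\,e^{\partial_x^2}(\zeta\cos3x)$ with $\delta>0$. This is a nonzero real element of $L^2_\omega$, and $\hat f=0$ on $[-1,1]$.

By (22), we can fix $\varepsilon$ so that $g\mapsto\Gamma_1*N(g)$ is $\frac12$-Lipschitz on $\mathcal B_\varepsilon$. Choose $\delta$ so that $\|f\|_\omega\le\varepsilon/2$. The contraction principle gives $g\in\mathcal B_\varepsilon$ with
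$$
g=f-\Gamma_1*N(g).
$$
Since $f\ne0$ and $N(0)=0$, we have $g\neq0$. On $[-1,1]$,
$$
\hat\Gamma\hat g+\widehat{N(g)}=\hat\Gamma\hat f+(1-\hat\Gamma\hat\Gamma_1)\widehat{N(g)}=0 .
$$
By (21), the Fourier transform of $b_1=b(1)$ vanishes on $[-1,1]$.

The kernel $\pi^{-1}\,\mathrm{p.v.}\,\zeta(x)/x$ has Fourier transform $(2\pi)^{-1}\hat\zeta*(-i\operatorname{sgn})$, which equals $-i\operatorname{sgn}\xi$ for $|\xi|\ge1$. Consequently
$$
\mathcal Hb_1(x)=\frac1\pi\int_0^\infty\zeta(y)\,\frac{b_1(x-y)-b_1(x+y)}{y}\,dy .
$$
Since $\|b_1(\cdot-y)-b_1(\cdot+y)\|_{H^k_\omega}\le2y\varpi(y)\|b_1\|_{H^{k+1}_\omega}$, we conclude from (19) that
$$
\|\mathcal Hb_1\|_{H^k_\omega}\le C\|\zeta\|_{L^1_\omega}\|b_1\|_{H^{k+1}_\omega}<\infty\qquad\text{for every }k .
$$

Thus $u=a+\mathcal Hb$ is a real solution of (1) on $[0,1]$ with $u(0)=e^{\partial_x^2}g\ne0$. Both $u(0)$ and $u(1)=a(1)+\mathcal Hb_1$ belong to every $H^k_\omega$. By (F1), $u$ extends to a global solution in every $H^k$. ∎
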